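\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
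\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\sR}{{}^*\!R}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}

\title{Counting singular intersections in semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballini, Capuano and Ottolini showed that a curve in a split semiabelian variety over $\Qbar$, lying in no proper algebraic subgroup, is tangent to proper algebraic subgroups at only finitely many points. We bound the number of these points, in any semiabelian variety and allowing translates of the subgroups by a group of finite rank. There are at most $c(\log(3+h))^c$ of them, where $h$ is the logarithmic height of the curve and $c$ depends only on the ambient variety, the degree and the rank. The height can be removed from the bound unless a projection of the curve has a special shape and a small field of definition. In particular, it can always be removed in semiabelian surfaces.
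\end{abstract}
\maketitle

\section{Introduction}

Let $\Ccal$ be an irreducible curve in a semiabelian variety, lying in no proper algebraic subgroup. By the Zilber--Pink conjecture for curves, only finitely many points of $\Ccal$ lie in algebraic subgroups of codimension at least two. After many partial results, beginning with \cite{BMZ}, this was proved over $\Qbar$ by Barroero, K\"uhne and Schmidt \cite{BKS} and over $\CC$ by Dill and Ottolini \cite{DO}.

Subgroups of codimension one usually meet $\Ccal$, but they are rarely tangent to it. March\'e and Maurin \cite{MM} proved that a curve in $\Gm^2$ has finitely many such singular intersections. Ballini, Capuano and Ottolini \cite[Theorem 1.1]{BCO} extended this to split semiabelian varieties over $\Qbar$, and asked about non-split ones. Their proof ends with Northcott's theorem. It states no bound for the number of points, and its constants depend on the height and the field of definition of the curve. By contrast, Ulmer and Urz\'ua \cite{UU} have a purely geometric bound for the tangencies of the multiples of one section of an elliptic surface. In the Mordell--Lang problem, too, the bounds are now known to be independent of heights \cite{GGK,HLY}.

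Here we count singular intersections. Let $\Gcal$ be a semiabelian variety over $\Qbar$ with a fixed locally closed embedding in a projective space. For a curve $\Ccal\subseteq\Gcal$, let $h(\Ccal)$ be the infimum of the logarithmic heights of the Chow forms of its translates. If $\Gamma$ is a subgroup of $\Gcal(\Qbar)$, a \emph{$\Gamma$-coset} is a translate of a proper algebraic subgroup by an element of $\Gamma$. We write $\Sigma(\Ccal,\Gamma)$ for the set of smooth points $P\in\Ccal$ lying on a $\Gamma$-coset $W$ with $T_P\Ccal\subseteq T_PW$.

\begin{thm}\label{thm:count}
Let $\Gcal$ be a semiabelian variety over $\Qbar$ and let $d,r\ge0$. There is a constant $c=c(\Gcal,d,r)$ with the following property. If $\Gamma\subseteq\Gcal(\Qbar)$ has rank at most $r$, and $\Ccal\subseteq\Gcal$ is an irreducible curve over $\Qbar$ of degree at most $d$ contained in no $\Gamma$-coset, then
\[
\#\Sigma(\Ccal,\Gamma)\le c\,\bigl(\log(3+h(\Ccal))\bigr)^{c}.
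\]
\end{thm}

For $\Gamma=0$ and $\Gcal$ split, the finiteness of this set is the theorem of \cite{BCO}. Our bound is doubly logarithmic in the size of the coefficients of $\Ccal$. It involves neither the field of definition of $\Ccal$ nor the generators of $\Gamma$. Some dependence on $d$ and $r$ is necessary. The curve $y=1+\prod_{j\le m}(x-j)^2$ touches the subgroup $y=1$ of $\Gm^2$ at $m$ points, and any $r$ rational points of the line $x+y=1$ are singular intersections for the group they generate.

One expects a bound with no height at all. We prove this outside one class of curves. Call a curve \emph{transverse} if it lies in no translate of a proper algebraic subgroup.

\begin{defn}\label{def:fibred}
Let $G$ be $\Gm$ or an elliptic curve, with invariant differential $\omega\ne0$. A transverse curve $\Ccal\subseteq G^m$ is \emph{fibred} if there are a non-zero homomorphism $\psi:G^m\to G$, a field $F$ with $\psi^*\Qbar(G)\subseteq F\subseteq\Qbar(\Ccal)$, and invariant differentials $\eta_1,\dots,\eta_s$ on $G^m$, such that the classes of the functions $\eta_i/\psi^*\omega$ in the $F$-vector space $\Qbar(\Ccal)/F$ are linearly independent over $\Qbar$ but linearly dependent over $F$.
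\end{defn}

The model is the fibre product of two curves in $G^2$ over their Gauss maps. The definition forces $2\le s\le m-1$, so there are no fibred curves when $m\le2$.

\begin{thm}\label{thm:uniform}
In Theorem \ref{thm:count} the constant $c$ can be chosen so that
\[
\#\Sigma(\Ccal,\Gamma)\le c,
\]
unless there is a surjective homomorphism $\pi:\Gcal\to G^m$, with $\dim G=1$ and $m\ge3$, such that the closure of $\pi(\Ccal)$ is a fibred curve and has a translate defined over a number field of degree at most $c$.
\end{thm}

So the bound is uniform for all curves when $\Gcal$ has no quotient $\Gm^3$ or $E^3$ with $E$ elliptic. This covers every semiabelian surface, and in particular the setting of \cite{MM}. In Section \ref{sec:appl} we deduce a uniform statement on divisibility sequences. We also obtain the following, which for $\Gamma=0$ is the case of curves of \cite[Conjecture 1.3]{BCO}.

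\begin{corollary}\label{cor:complex}
Let $\Gcal$ be a complex semiabelian variety, $\Gamma\subseteq\Gcal(\CC)$ a subgroup of finite rank and $\Ccal\subseteq\Gcal$ an irreducible curve contained in no $\Gamma$-coset. Then $\Sigma(\Ccal,\Gamma)$ is finite.
\end{corollary}

\medskip
To prove the theorems we work with a single curve over a nonstandard extension of $\Qbar$, and we reduce to a power of a simple group. The arithmetic input is Proposition \ref{prop:relations}, which bounds the number of linear relations among points of large height by a transcendence degree. We apply it to several Galois conjugates of a singular intersection at once. All of them are algebraic over the same rational tangent hyperplane and over the coefficients of the conjugate curves. This forces a curve with many singular intersections to descend to a field of bounded degree. Over such a field we combine the Gauss map with Masser's bound for relations, as in \cite{BCO}, to bound the tangent subgroups polynomially in $h(\Ccal)$. The counting theorem of Binyamini, Novikov and Zak \cite{BNZ} then gives Theorem \ref{thm:count}. Another application of Proposition \ref{prop:relations}, followed by a Wronskian argument, gives Theorem \ref{thm:uniform}.

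Proposition \ref{prop:relations} belongs to the method of Vojta and Faltings \cite{Fal}, with real homomorphisms approximated as by R\'emond \cite{Rem} and Habegger \cite{Hab}. For abelian varieties it is essentially the case of unbounded heights of the auxiliary sequence theorem in OpenAI's proof of the abelian Zilber--Pink conjecture \cite{OAI}, which uses Dill's inequality \cite{Dill}. The separation of height scales and the use of Ax's theorem in Steps 1 and 2 below are also found in \cite{OAI}. We give a direct proof that includes $\Gm$. No case of the Zilber--Pink conjecture is assumed.

Our constants are ineffective, and we have not been able to remove the exception in Theorem \ref{thm:uniform}. In the remaining case a point of large height is tied, by a relation with very large coefficients, to a moving point of exponentially smaller height. Proposition \ref{prop:relations} does not exclude this.

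\section{A nonstandard field}\label{sec:field}

We fix an $\aleph_2$-saturated nonstandard extension and put $\K={}^*\Qbar$. The words ``finite'' and ``countable'' keep their ordinary meaning, while $\#$ denotes internal cardinality. We write $a=O(b)$ if $|a|\le cb$ for some standard $c$, and $a=o(b)$ if this holds for all standard $c>0$. By saturation, a countable cover of an internal set by internal sets has a finite subcover. In particular, a countable internal set is finite. An internal variety of standard degree in a standard projective space is an ordinary variety over $\K$.

For $T\in{}^*\R$ with $T\ge1$, put
\[
\K_T=\{x\in\K: h(x)=O(T)\},\qquad \K_{<T}=\{x\in\K: h(x)=o(T)\},
\]
the latter only for infinite $T$. The usual height inequalities show that these are algebraically closed fields containing $\Qbar$. Let $\D$ be the algebraic closure of ${}^*\Q$ in $\K$, that is, the field of numbers of standard degree. Northcott's theorem says that $\D\cap\K_1=\Qbar$. We write $\td(x/k)$ for the transcendence degree of $k(x)$ over $k$.

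\begin{lemma}\label{lem:conj}
Let $t$ be a finite tuple in $\K$.
\begin{enumerate}
\item The field $\K_1\cap\overline{\D(t)}$ is countable.
\item Let $\D_0\subseteq\D$ be an algebraically closed field of cardinality at most $\aleph_1$ with $\td(t/\D_0)=\td(t/\D)$. For every standard $J$ there are internal automorphisms $\sigma_1,\dots,\sigma_J$ of $\K$, fixing $\D_0$ pointwise, such that the fields $\D_0(\sigma_jt)$ are algebraically independent over $\D_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a finite tuple, $M(z)$ the vector of its monomials up to some standard degree, and $K'$ a finite extension of ${}^*\Q$. Let $V$ be the $\K$-span of the $M(\sigma z)$, where $\sigma$ runs over the internal automorphisms fixing $K'$. The reduced echelon basis of $V$ is fixed by all these $\sigma$, so it has entries in $K'$.

(1) Take $z$ in $\K_1$ and $K'={}^*\Q$. Then $V$ is also defined over $\K_1$, hence over $\Q$. If $z$ is algebraically dependent over $\D$, then $V$ is a proper subspace for some degree, so $z$ is dependent over $\Q$. Therefore $\K_1\cap\overline{\D(t)}$ has finite transcendence degree over $\Q$.

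(2) Let $z\subseteq t$ be a transcendence basis over $\D$. Now $V$ is always the whole space, so the conjugates of $z$ over any $K'$ are Zariski dense. Given $\sigma_1,\dots,\sigma_{j-1}$, we ask that $\sigma_j$ fix each element of $\D_0$, and that $f(\sigma_jz)\ne0$ for each non-zero polynomial $f$ over $\D_0(\sigma_1t,\dots,\sigma_{j-1}t)$. These are at most $\aleph_1$ internal conditions, and any finitely many of them can be satisfied. Saturation gives $\sigma_j$.
\end{proof}

\section{Reduction steps}\label{sec:red}

From now on $G$ is $\Gm$ or a simple abelian variety over $\Qbar$, written additively. Put $g=\dim G$ and $R=\End(G)$, and let $K_0$ be a number field over which $G$ and its endomorphisms are defined. We identify $R^n$ with $\Hom(G^n,G)$. For a finite tuple $\gamma$ in $G(\K)$, let $\langle\gamma\rangle$ be the set of points having a non-zero ${}^*\Z$-multiple in the $\sR$-span of $\gamma$.

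Let $\Ccal\subseteq G^n$ be a transverse irreducible curve over $\K$. A \emph{tangent pair} $(P,u)$ consists of a smooth point $P\in\Ccal(\K)$ and a non-zero $u\in\sR^n$ such that
\[
u(P)\in\langle\gamma\rangle\qquad\text{and}\qquad du(T_P\Ccal)=0 .
\]
The points $P$ that occur form an internal set $\Sigma(\Ccal,\gamma)$.

\begin{thm}\label{thm:main}
With this notation the following hold.
\begin{enumerate}
\item If $T\ge3$ and a translate of $\Ccal$ is defined over $\K_T$, then $\#\Sigma(\Ccal,\gamma)\le(\log T)^{O(1)}$.
\item If $\Sigma(\Ccal,\gamma)$ is infinite, then $g=1$ and there is a standard surjective homomorphism $\pi:G^n\to G^m$ such that the closure of $\pi(\Ccal)$ is fibred over $\K$ and has a translate defined over $\D$.
\end{enumerate}
\end{thm}

\begin{proof}[Deduction of Theorems \ref{thm:count} and \ref{thm:uniform}]
If one of the two theorems fails for $(\Gcal,d,r)$, transfer gives an internal counterexample $(\Ccal,\Gamma)$ with $c$ infinite.

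A non-zero semiabelian variety is either a torus or has a simple abelian quotient. So every proper algebraic subgroup of $\Gcal$ is killed by a non-zero homomorphism $\phi:\Gcal\to G$, where $G$ is $\Gm$ or one of the finitely many simple isogeny factors of the abelian part of $\Gcal$. We may treat each $G$ separately.

Choose homomorphisms $\phi_1,\dots,\phi_{n'}$ forming a basis of $\Hom(\Gcal,G)\otimes\Q$ over $R\otimes\Q$, such that $\phi_{n+1},\dots,\phi_{n'}$ span those that are constant on $\Ccal$. Then $\pi=(\phi_1,\dots,\phi_n)$ maps $\Gcal$ onto $G^n$, and for $n\geq1$ the closure $\Ccal'$ of $\pi(\Ccal)$ is a transverse curve. Let $\gamma$ consist of the constants $\phi_i(\Ccal)$ for $i>n$, and of the values of all the $\phi_i$ at $r$ points spanning $\Gamma\otimes{}^*\Q$.

Suppose that $\Ccal$ is tangent at $P$ to a $\Gamma$-coset whose underlying subgroup is killed by the internal homomorphism $\phi\neq0$. Replacing $\phi$ by a multiple, write $\phi=\sum u_i\phi_i$. The vector $u=(u_1,\dots,u_n)$ is non-zero, since otherwise $\Ccal$ would lie in a $\Gamma$-coset. Outside finitely many $P$, the map $\Ccal\to\Ccal'$ is unramified at $P$ and $\pi(P)$ is smooth. Then $(\pi(P),u)$ is a tangent pair for $\Ccal'$. As $\Ccal\to\Ccal'$ has standard degree, Theorem \ref{thm:main} with $T=3+h(\Ccal)$ contradicts the choice of $(\Ccal,\Gamma)$.
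\end{proof}

\section{A bound for the number of relations}\label{sec:rel}

\begin{prop}\label{prop:relations}
Let $k=\K_T$, and let $y\in G^N(\K)$ satisfy $\psi(y)\notin G(k)$ for all non-zero $\psi\in R^N$. If $y$ is killed by $\ell$ elements of $\sR^N$ that are linearly independent over $\sR$, then $g\ell\le\td(y/k)$.
\end{prop}

We recall two results needed in the proof. The second is a consequence of Evertse's explicit version of Faltings' product theorem.

\begin{thm}[Ax \cite{Ax}]\label{thm:ax}
Let $B$ be a complex semiabelian variety and $U\subseteq\Lie B$ a connected locally closed complex submanifold. If $\exp U$ lies in no translate of a proper algebraic subgroup, then the Zariski closure of $\{(\zeta,\exp\zeta):\zeta\in U\}$ has dimension at least $\dim U+\dim B$.
\end{thm}

For a power series in blocks of variables $t_1,\dots,t_s$, the \emph{index} with weights $E_1,\dots,E_s$ is the least value of $\sum_j|I_j|/E_j$ over the monomials $t_1^{I_1}\cdots t_s^{I_s}$ that occur in it.

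\begin{thm}[{\cite[\S1, Corollary]{Eve}}]\label{thm:product}
Given $m_1,\dots,m_s\ge1$ and $\epsilon>0$, there is $c$ with the following property. Let $Q\ne0$ be a polynomial over $\Qbar$ of degree at most $E_j$ in a block $t_j$ of $m_j$ variables, where the $E_j$ are integers with $E_j\ge cE_{j+1}$ and $E_s\ge c$. If $Q$ has index greater than $\epsilon$ at $(p_1,\dots,p_s)$, then some $p_j$ lies on a subvariety $Z\subsetneq\PP^{m_j}$ with
\[
\deg Z\le c,\qquad E_j\,h(Z)\le c\,(h(Q)+E_1+\dots+E_s),
\]
where $h(Z)$ is the height of the Chow form of $Z$.
\end{thm}

(Evertse assumes $s\ge2$. For $s=1$, add a dummy variable with $E_2=1$ and give it a value of very large height.)

\begin{proof}[Proof of Proposition \ref{prop:relations}]
Embed $\Gm$ in $\PP^1$, an abelian variety by a projectively normal symmetric embedding, and powers of $G$ by the Segre map. Put $w=1$ for $\Gm$ and $w=2$ otherwise. If $\hat h$ is the canonical height, then $|z|=\hat h(z)^{1/w}$ extends to a seminorm on $G^N(\Qbar)\otimes\R$. The semisimple algebra $\Rcal=R\otimes\R$ acts on this space by bounded operators. Suppose that $g\ell>\td(y/k)$.

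\medskip\noindent\emph{Step 1: scales.}
The groups $G(\K_H)$, for varying $H$, cut out a finite chain of subspaces in the $R\otimes\Q$-span of the coordinates of $y$. Choose a basis adapted to this chain. After a standard isogeny we then have $y=(y_1,\dots,y_s)$ with $y_j\in G^{n_j}(\K)$, and infinite numbers $H_j$ with $T=o(H_1)$ and $H_j=o(H_{j+1})$, such that
\begin{equation}\label{eq:scales}
\hat h(y_j)=O(H_j),\qquad \psi(y_j)\notin G(k_j)\ \text{ for }0\ne\psi\in R^{n_j},\qquad\text{where }k_j=\K_{<H_j}.
\end{equation}
We may take $H_j=\rho_j^w$ with $\rho_j$ a power of $2$. Let $W_j$ be the Zariski closure of $y_j$ over $k_j$, of dimension $m_j\ge1$. Put $W=\prod W_j$ and $m=\sum m_j$. Since $k(y_1,\dots,y_{j-1})\subseteq k_j$, we have $m\le\td(y/k)$.

Put $\tilde y=(y_j/\rho_j)_j$, so that $|\tilde y|=O(1)$, and consider the left $\Rcal$-module
\[
\Lambda=\{\lambda\in\Rcal^N: |\lambda(\tilde y)|=o(1)\}.
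\]
After rescaling, the given relations span a subspace of ${}^*\Rcal^N$ of ${}^*\R$-dimension $\ell\dim_\R\Rcal$ that kills $\tilde y$. The standard parts of an orthonormal basis of it are orthonormal and lie in $\Lambda$. Hence $\dim_\R\Lambda\ge\ell\dim_\R\Rcal$.

Let $\fl\subseteq\Lie G^N_\CC$ be the common kernel of the elements of $\Lambda$. The $\Rcal$-module $\Lie G_\CC$ is free, and $\Lie G^N_\CC/\fl=\Hom_\Rcal(\Lambda,\Lie G_\CC)$. So $\codim\fl=g\dim_\R\Lambda/\dim_\R\Rcal\ge g\ell$, and
\begin{equation}\label{eq:excess}
\codim\fl>m.
\end{equation}
We now forget $k$ and the exact relations, and show that \eqref{eq:scales} and \eqref{eq:excess} are incompatible. Take data satisfying both, with $N$ minimal. We regard $W$ also as a complex variety, by embedding a countable algebraically closed field of definition in $\CC$ over $\Qbar$.

\medskip\noindent\emph{Step 2: $T_zW\cap\fl=0$ for very general $z\in W(\CC)$.}
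Suppose that this space has dimension $a>0$. Let $\theta\in(\CC^*)^s$ act on $\Lie G^N_\CC$ by scaling the blocks. It preserves the tangent spaces of the product $W$. So, by the constant rank theorem, the germ of $W\cap(z+\exp\theta\fl)$ at $z$ is a manifold of dimension $a$. Let $Y$ be its Zariski closure, $z+B$ the smallest coset containing it, and $\fb=\Lie B\neq0$. Theorem \ref{thm:ax} gives
\begin{equation}\label{eq:ax}
\dim(T_zW\cap\fb)\ \ge\ \dim Y\ \ge\ \dim\fb-\dim(\fb\cap\theta\fl).
\end{equation}
There are countably many $B$, so one of them occurs for a Zariski dense set of $\theta$. By semicontinuity, the inequality between the outer terms of \eqref{eq:ax} then holds for all $\theta$. Equivalently, it holds with $\theta=1$ for every subspace in the orbit of $\fb$, and hence for every limit of such subspaces.

Take $\theta=(\tau,\tau^2,\dots,\tau^s)$ and let $\tau\to\infty$. Then $\theta\fb$ tends to $\bigoplus\Lie B_j$, where $B_j$ is the projection to $G^{n_j}$ of $B\cap(G^{n_1}\times\dots\times G^{n_j})$. Replace each $y_j$ by its image in $G^{n_j}/B_j$, which is isogenous to a power of $G$, and drop the trivial factors. This preserves \eqref{eq:scales}. By semisimplicity of $\Rcal$, the new $\fl$ is the image of the old one. By \eqref{eq:ax} and the generality of $z$, the number $m$ decreases at least as much as $\codim\fl$. So \eqref{eq:excess} persists, contradicting the minimality of $N$.

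\medskip\noindent\emph{Step 3: a homomorphism of large degree.}
Let $\lambda$ be an $e\times N$ matrix whose rows span $\Lambda$ over $\R$, and let $q$ be a large standard integer. Below, $c_1,c_2,\dots$ are standard positive constants \emph{independent of $q$}, whereas $O(\cdot)$ may depend on $q$. Round $q\lambda$ to a matrix $\phi$ over $R$. Put
\[
H=H_s,\qquad a_j=\rho_s/\rho_j,\qquad D_j=a_j^w=H/H_j,\qquad \Phi(z)=\phi(a_1z_1,\dots,a_sz_s).
\]
Note that $D_1=o(H)$. Since $|\lambda(\tilde y)|=o(1)$ and $\phi-q\lambda$ is bounded independently of $q$,
\begin{equation}\label{eq:small}
h(\Phi(y))\le c_1H .
\end{equation}
Let $\Delta$ be the degree of the cycle $\Phi_*W$. We claim that, for large $q$,
\begin{equation}\label{eq:volume}
\Delta\ge c_2^{-1}\prod_j(q^wD_j)^{m_j}.
\end{equation}

Suppose that $G$ is abelian. For $\alpha\in\Hom(G^N,G^e)$, the degree of $\alpha_*W$ is a polynomial in the coordinates of $\alpha$. Its coefficients come from intersection numbers of $W$ with finitely many standard divisors, so the same formula holds for internal $\alpha$. Over $\CC$ this polynomial equals $\int_W\alpha^*\varpi^m$, where $\varpi$ is the invariant K\"ahler form of the polarization. It is homogeneous of degree $2m_j$ in the $j$-th block, and it is positive at $\lambda$ by Step 2. Since $\phi/q\to\lambda$, we get \eqref{eq:volume}.

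Suppose that $G=\Gm$. By Step 2 there are $m$ rows $\lambda'$ of $\lambda$ such that the wedge product $\Omega$ of the corresponding real combinations of the forms $d\log z_i$ is non-zero on $W$. Compactify a smooth open subset of each $W_j$ by a simple normal crossings divisor, and take the product. We use Deligne's mixed Hodge structure \cite[\S3.2]{Del} on $H^m$ of the open product. The class of the logarithmic form $\Omega$ is non-zero. It lies in $F^m\cap\overline{F^m}$, because the class of $(2\pi i)^{-m}\Omega$ is real. Hence it does not have weight less than $2m$, and some $m$-fold residue of $\Omega$ is non-zero.

This residue is $\pm\det(\lambda'\nu)$, where $\nu$ is the block diagonal integer matrix of the orders of the $z_i$ along $m$ boundary divisors through one point. Let $\phi'$ and $\Phi'$ be the corresponding rows of $\phi$ and $\Phi$. The $m$ divisors define a lexicographic valuation on the function field of $W$, with value group $\Z^m$. For large $q$, the values of the coordinates of $\Phi'$ generate a subgroup of index $|\det(\phi'\nu)|\prod a_j^{m_j}$. This subgroup is the value group of the subfield that these coordinates generate. Its index is therefore at most $\deg(\Phi'|_W)\le\Delta$, and \eqref{eq:volume} follows.

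\medskip\noindent\emph{Step 4: an auxiliary identity.}
From here on polynomials may have nonstandard degree, and sums over places are normalized as in the definition of the height. Choose standard affine coordinates $\xi_j$ on the projective space containing $G^{n_j}$, such that the first $m_j$ of them, denoted $t_j$, give a linear projection that is finite on the closure of $W_j$. This choice is independent of $q$. As $y_j$ is generic over $k_j$, it lies in the affine chart, and $t_j$ is \'etale at $y_j$.

On $W_j$ the $\xi_j$ are integral over $k_j[t_j]$ and grow at most linearly with $t_j$. Above the $v$-adic unit polydisc they are bounded by $e^{\kappa_{j,v}}$, where $\kappa_{j,v}\geq0$ and $\sum_v\kappa_{j,v}=o(H_j)$. Cauchy's inequality therefore gives the following.
\begin{itemize}
\item[(N)] If a family of polynomials has degree at most $E_j$ in $\xi_j$ and affine height at most $A$, then their traces and norms from $W$ to $t$-space have degree at most $c_3E_j$ in $t_j$ and height $O(A)+o(\sum E_jH_j)$.
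\end{itemize}

Near $y$, the map $\Phi$ is given in projective coordinates by a vector $\Theta$ of polynomials with $\Theta(y)\ne0$, of degree at most $c_4q^wD_j$ in $\xi_j$ and height $O(D_1)$. Indeed, $[a_j]$ is obtained by iterating the duplication formula. For the standard map $\phi$, we write its entries in a $\Z$-basis of $R$, represent multiplication by an integer $b$ by forms of degree $|b|^w$, and use a bounded number of addition laws.

Choose monomials $\varepsilon_\beta$ in $\xi$ forming a basis of the function field of $W$ over that of $\Phi(W)$. Then choose an internal integer $L$, divisible by all standard positive integers, so large that all degrees, heights and discriminants attached to the preceding data are $o(L)$. Choose monomials $\Theta^I$ corresponding to a basis of the degree $L$ part of the homogeneous coordinate ring of the closure of $\Phi(W)$. The products $\varepsilon_\beta\Theta^I$ are linearly independent on $W$, and for large $L$ there are at least $\Delta L^m/(2\,m!)$ of them. Let $V$ be their span.

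Let $\mu$ be the first coordinate of $t_s$. Since $\mu(y)\notin k_s$, we have $h(\mu(y))\ge H/c_5$. For a standard integer $J$ put $E=q^wL/J$. We look for $F_0,\dots,F_J\in V$, not all zero, with
\begin{equation}\label{eq:identity}
\sum_{i=0}^J\mu^{iE}F_i=0\quad\text{on }W.
\end{equation}
Multiply by the elements of a fixed monomial basis of $\K(W)$ over $\K(t)$ and take traces. By (N), this turns \eqref{eq:identity} into at most $c_6\prod(q^wLD_j)^{m_j}$ linear equations, of height $o(LH)$, in the coefficients of the $F_i$ in the basis $\varepsilon_\beta\Theta^I$. By \eqref{eq:volume} we can fix $J$, \emph{independently of $q$}, so that there are at least twice as many unknowns as equations. Siegel's lemma \cite{BV} gives a non-zero solution of height $o(LH)$.

\medskip\noindent\emph{Step 5: the index.}
Expand the $F_i$ at $y$ in powers of $t-t(y)$, and use the weights $LD_j$. We claim that a non-zero $F_i$ has index $o(1)$. Its norm is a non-zero polynomial in $t$ which is divisible by $F_i$ near $y$. By (N), the norm has degrees $O(LD_j)$ and height $o(LH)$. If the claim failed, Theorem \ref{thm:product} would put some $t_j(y)$ on a proper subvariety of standard degree and height $o(H/D_j)=o(H_j)$. Such a subvariety is defined over $k_j$. This is impossible, since the coordinates of $t_j(y)$ are algebraically independent over $k_j$.

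Take a multi-index $(I_1,\dots,I_s)$ of least weight among those that occur in some $F_i$, and let $f_i$ be the corresponding coefficient of $F_i$. Then $\sum|I_j|H_j=o(LH)$. By minimality, \eqref{eq:identity} gives $\sum f_i\,\mu(y)^{iE}=0$. The $f_i$ are not all zero, so
\begin{equation}\label{eq:lower}
\frac{q^wLH}{Jc_5}\le E\,h(\mu(y))\le h(f_0:\dots:f_J)+\log2 .
\end{equation}

\medskip\noindent\emph{Step 6: the height of the $f_i$.}
For each place $v$ of $K_0$ fix a neighbourhood $B_v$ of $0$ in $G(\CC_v)$. For finite $v$ we take an open $R$-submodule, so small that translation by it does not change the reduction of any point in projective space. For almost all $v$ this can be the kernel of reduction. For infinite $v$ we take the exponential of a small ball.

Near $y_j$, the coordinates of a point $z_j\in W_j$, and those of $z_j-y_j$, are algebraic power series in $t_j-t_j(y)$ over $\K_{H_j}$. By Eisenstein's theorem, their coefficients of order $i\geq1$ are integer polynomials, of degree $O(i)$ and length $e^{O(i)}$, in finitely many elements of $\K_{H_j}$. So there are radii $r_{j,v}\le1$ with $\sum_v\log(1/r_{j,v})=O(H_j)$ such that, on the open polydisc with these radii, the series converge, $|\xi_j-\xi_j(y)|_v\le1$ and $z_j-y_j\in B_v^{n_j}$.

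On this polydisc $\Phi$ has analytic projective coordinates $\Theta_v$ with $\Theta_v(y)=\Theta(y)$ and
\[
\|\Theta_v\|_v\le\|\Theta(y)\|_v\ \ (v\text{ finite}),\qquad \|\Theta_v\|_v\le e^{O(D_1)}\|\Theta(y)\|_v\ \ (v\text{ infinite}).
\]
For finite $v$ the reduction of $\Phi(z)$ is constant, and we normalize a largest coordinate to be constant. For infinite $v$ we have $\Phi(z)=\Phi(y)+\exp\zeta$ with $\|\zeta\|=O(a_1)$. We then use exponentials or theta functions, which have order of growth $w$; in the abelian case we take the logarithm of $\Phi(y)$ in a bounded fundamental domain.

Replacing $\Theta$ by $\Theta_v$ multiplies all the $F_i$ by one power series with constant term $1$. By the minimality of the multi-index, this does not change the $f_i$. Apply Cauchy's inequality at each place and sum. The $\varepsilon_\beta$ and the coefficients of the $F_i$ contribute $o(LH)$, so by \eqref{eq:small}
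\begin{align*}
h(f_0:\dots:f_J)&\le L\,h(\Phi(y))+O\Bigl(\sum|I_j|H_j\Bigr)+O(LD_1)+o(LH)\\
&\le (c_1+o(1))LH.
\end{align*}
For $q^w>2Jc_1c_5$ this contradicts \eqref{eq:lower}.
\end{proof}

To allow parameters we minimize a predimension, a device used for Schanuel-type inequalities by Zilber \cite{Zil}, following Hrushovski.

\begin{corollary}\label{cor:relative}
Let $k=\K_T$, and let $t$ and $\gamma$ be finite tuples in $\K$ and $G(\K)$. There is a countable subgroup $\Xi\subseteq G(\K)$ with the following property. Let $x\in G^N(\K)$, and suppose that $u(x)\in\langle\gamma\rangle$ for $\ell$ independent $u\in\sR^N$, where $g\ell>\td(x/k(t))$. Then $\psi(x)\in\Xi+G(k)$ for some non-zero $\psi\in R^N$. If $T=1$ and $x$ is algebraic over $\D(t)$, then even $\psi(x)\in\Xi$.
\end{corollary}

\begin{proof}
For a finite tuple $b$ in $G(\K)$, let $\ld(b)$ be its rank over $R$ modulo $G(k)$, and let $\rk(b)$ be its rank over $\sR$. Proposition \ref{prop:relations}, applied to a maximal subtuple independent modulo $G(k)$, shows that the integer
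\[
\delta(b)=\td(b/k)+g\rk(b)-g\ld(b)
\]
is non-negative. Choose $b$ with $\delta(b)$ minimal among the tuples that contain $\gamma$ and for which $t$ is algebraic over $\Qbar(b)$. If no non-zero $\psi\in R^N$ had $\psi(x)\in Rb+G(k)$, then
\[
\delta(b,x)-\delta(b)\le\td(x/k(t))+g(N-\ell)-gN<0,
\]
a contradiction. So we can take $\Xi=Rb+G(\K_1\cap\overline{\D(b)})$, which is countable by Lemma \ref{lem:conj}(1).
\end{proof}

\section{A bound for the degree}\label{sec:degree}

We begin the proof of Theorem \ref{thm:main}, by induction on $n$. Write $\Sigma=\Sigma(\Ccal,\gamma)$, and let $t$ be a finite tuple over which $\Ccal$ and $\gamma$ are defined. We may translate $\Ccal$ by any point, provided that we add the coordinates of that point to $\gamma$. Tangent pairs then persist, with the same $u$.

Since $\Ccal$ is transverse, the sum map $\Ccal^M\to G^n$ is dominant for large $M$. So no non-zero invariant differential vanishes identically on $\Ccal$. In a tangent pair $(P,u)$, the point $P$ is a zero on $\Ccal$ of $u^*\omega$, for an invariant differential $\omega\neq0$ of $G$ defined over $K_0$. It follows that $P$ is algebraic over $\Qbar(t,u)$, where $u$ stands for its coordinates in a $\Z$-basis of $R^n$. It also follows that the degree of $P$ over ${}^*K_0(t)$ has a standard bound independent of $u$.

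\begin{lemma}\label{lem:one}
If $g\ge2$, then $\Sigma$ is finite. If $g=1$ and $\gamma'$ is a finite tuple in $G(\K)$, then for all but countably many $P\in\Sigma$ the vectors $u\in\sR^n$ with $u(P)\in\langle\gamma,\gamma'\rangle$ are all proportional.
\end{lemma}

\begin{proof}
One relation for $g\ge2$, or two independent relations for $g=1$, give $g\ell\ge2>\td(P/\K_1(t))$. By Corollary \ref{cor:relative}, $\psi(P)\in\Xi$ for some non-zero $\psi\in R^n$. Each such $\psi$ has finite fibres on $\Ccal$, so there are only countably many such $P$.
\end{proof}

From now on $g=1$. We view $R$ inside $K_0$ through its action on $\omega$. Write $\omega_1,\dots,\omega_n$ for the coordinate differentials of $G^n$, and $\omega_u=\sum u_j\omega_j$. If $n=1$ then $\Sigma$ is empty, so let $n\ge2$.

Call $u$ \emph{generic} if its entries are linearly independent over the standard ring $R$. If $u$ is not generic, a multiple of it factors through one of the countably many standard surjections $\pi:G^n\to G^{n-1}$. For fixed $\pi$, all but finitely many of the corresponding points $P$ map into $\Sigma(\overline{\pi(\Ccal)},\gamma)$. So if only countably many points belong to generic tangent pairs, both parts of Theorem \ref{thm:main} follow from the induction hypothesis and saturation. We therefore assume that
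\begin{equation}\label{eq:many}
\text{uncountably many $P$ belong to a tangent pair $(P,u_P)$ with $u_P$ generic.}
\end{equation}

\begin{prop}\label{prop:descent}
A translate of $\Ccal$ is defined over $\D$.
\end{prop}

\begin{proof}
Choose a set $S$ of $\aleph_1$ points as in \eqref{eq:many}, and independent $\psi_1,\dots,\psi_m\in R^n$ that are constant on $S$ modulo $G(\D)$, with $m\ge0$ as large as possible. Translate so that $0\in S$. Complete the $\psi_i$ to an isogeny of $G^n$, and write the image of $P\in S$ as $(P',P'')$, with $P'\in G^m(\D)$. If $m=n$, then $\Ccal$ has infinitely many points over $\D$, and we are done.

Suppose that $m<n$. In the new coordinates a multiple of $u_P$ becomes $(u',u'')$, and $u''\ne0$ because $u_P$ is generic. Choose $\D_0$ as in Lemma \ref{lem:conj}(2), containing the coordinates of $u_P$ and $P'$ for all $P\in S$. Take $\sigma_1,\dots,\sigma_J$ from that lemma, with $J=2n+2$. These automorphisms fix $K_0$, so they commute with $\sR$.

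The point $x=(\sigma_1P'',\dots,\sigma_JP'')$ is algebraic over $\Qbar(\sigma_1t,\dots,\sigma_Jt,u_P)$. It thus has transcendence degree at most $2n$ over $\Qbar(\sigma_1t,\dots,\sigma_Jt)$. It also satisfies the $2n+1$ independent relations
\[
u''(\sigma_jP'')-u''(\sigma_1P'')\in\langle\sigma_1\gamma,\dots,\sigma_J\gamma\rangle,\qquad 2\le j\le J.
\]
By Corollary \ref{cor:relative} with $T=1$, there are $\chi_j\in R^{n-m}$, not all zero, such that $\sum_j\chi_j(\sigma_jP'')$ lies in a countable group independent of $P$. Pass to an uncountable subset of $S$ on which the $\chi_j$ and this sum are constant. For $P,Q$ in this subset,
\[
\sum_j\sigma_j\bigl(\chi_j(P''-Q'')\bigr)=0 .
\]
The $j$-th term is algebraic over $\D_0(\sigma_jt)$. By the equation, it is also algebraic over $\D_0(\sigma_it:i\ne j)$. These two fields are independent over $\D_0$, so the term lies in $G(\D_0)$. Hence $\chi_j(P'')$ is constant modulo $G(\D)$. For $\chi_j\ne0$ this contradicts the maximality of $m$.
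\end{proof}

The function $\omega_1/\omega_2$ is non-constant on $\Ccal$, so it takes a value in $\Z$ at some smooth point. Translate this point to the origin. If now $\Ccal+\xi$ is defined over an algebraically closed field $k\subseteq\K$, then $\xi$ is a point of $\Ccal+\xi$ at which $\omega_1/\omega_2$ takes a value in $\Z$. So $\xi\in G^n(k)$, and $\Ccal$ is defined over $k$.

Let $t$ now be the tuple of coefficients of the Chow form of $\Ccal$, scaled so that one of them is $1$, and put $T_0=3+h(t)$. We have shown that $t$ lies in $\D$, and that
\begin{equation}\label{eq:minimal}
T_0=O(T)\quad\text{whenever a translate of $\Ccal$ is defined over $\K_T$.}
\end{equation}
In particular, the degrees over ${}^*\Q$ of the points of $\Sigma$ have a standard bound.

\section{A bound for the height}

We follow the argument of \cite[\S8]{BCO}. The additional point is that $\gamma$ may have arbitrary height and degree, so we first replace it by singular intersections of least height. We use the following consequence of Masser's bounds \cite{Mas}. Given $N$ and $D$, there is $c$ such that any $N$ points of $G$ of degree at most $D$ and height at most $A$, if dependent over $R$, satisfy a non-trivial relation with coefficients of size at most $(2+A)^c$.

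\begin{prop}\label{prop:height}
There are a finite tuple $Q$ in $G(\K)$ and a standard $c$ such that all but finitely many $P\in\Sigma$ satisfy
\begin{equation}\label{eq:smallrel}
u(P)=l(Q),\qquad\omega_u(P)=0,\qquad |u|,|l|\le T_0^c
\end{equation}
for some vectors $u\ne0$ and $l$ over $\sR$. Here $\omega_u$ is restricted to $\Ccal$.
\end{prop}

\begin{proof}
Choose tangent pairs $(P_1,v_1),(P_2,v_2),\dots$ successively, with $h(P_i)$ minimal subject to
\[
v_i(P_i)\notin\langle v_1(P_1),\dots,v_{i-1}(P_{i-1})\rangle .
\]
The minima exist by Northcott's theorem and transfer. The number of steps is at most the length of $\gamma$. Let $Q$ be the tuple of all coordinates of the $P_i$.

Let $(P,v)$ be any tangent pair, and let $i\geq0$ be minimal with $v(P)\in\langle v_1(P_1),\dots,v_i(P_i)\rangle$. Then $(P,v)$ was a candidate at each of the first $i$ steps, so $P_1,\dots,P_i$ have height at most $h(P)$. Let $Q'$ be a maximal $\sR$-independent subtuple of their coordinates. The coordinates of $(P,Q')$ are dependent. Masser's bound gives a non-trivial relation $u(P)=l(Q')$ of size $(2+h(P))^{O(1)}$, and $u\ne0$ because $Q'$ is independent.

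By Lemma \ref{lem:one} with $\gamma'=Q$, outside countably many $P$ the vector $u$ is proportional to $v$. Then $\omega_u(P)=0$, so $P$ is algebraic over $\Qbar(t,u)$, and
\[
h(P)=O\bigl(T_0+\log(2+h(P))\bigr).
\]
Hence $h(P)=O(T_0)$, and \eqref{eq:smallrel} holds with a standard $c$ depending on $P$. By saturation, one $c$ serves for all but finitely many $P$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Counting}
Part (1) follows from Proposition \ref{prop:height}, from \eqref{eq:minimal}, and from the transfer of the following standard statement with $B=T_0^c$.

\begin{lemma}\label{lem:count}
Let $G$ be $\Gm$ or an elliptic curve, and fix $n,m,d$. There is $c$ with the following property. For every transverse complex curve $\Ccal\subseteq G^n$ of degree at most $d$, every $Q\in G^m(\CC)$ and every $B\ge3$, at most $c(\log B)^c$ smooth points $P\in\Ccal$ satisfy $u(P)=l(Q)$ and $\omega_u(P)=0$ for some $u\in R^n\setminus\{0\}$ and $l\in R^m$ of size at most $B$.
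\end{lemma}

\begin{proof}
We use \cite[Theorem 2]{BNZ}: the rational points of height at most $B$ in a restricted sub-Pfaffian set $Z$ are covered by at most $c(\log B)^c$ basic blocks contained in $Z$, where $c$ depends only on the format and degree of $Z$. A basic block is a connected regular definable set contained in a connected regular semialgebraic set of the same dimension.

Identify $\Lie G$ with $\CC$, so that $\Rcal=R\otimes\R$ is $\R$ or $\CC$. Let $\varpi$ be a basis of the periods, and let $\log$ take values in a fixed fundamental strip or parallelogram. The pairs $(u,P)$ with $u\in\Rcal^n\setminus\{0\}$, $P$ smooth and $\omega_u(P)=0$ form a semialgebraic set with finite fibres over $u$. It is a union of boundedly many graphs of continuous semialgebraic maps $u\mapsto P(u)$ of bounded complexity. For one such map, let $Z$ be the set of $(u,l,\kappa)$, with $l\in\Rcal^m$ and $\kappa$ a real vector, such that
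\begin{equation}\label{eq:log}
u\cdot\log P(u)=l\cdot\log Q+\kappa\cdot\varpi .
\end{equation}
In a $\Z$-basis of $R$, the points to be counted come from integer points of height $O(B)$ on these sets $Z$.

If $G$ is elliptic, a local branch of its logarithm is sub-Pfaffian, by an observation of Macintyre (see \cite{JS}). Finitely many translates of a restricted branch cover $G(\CC)$. If $G=\Gm$, we add the condition that $|\log P(u)|\le M$, with $M$ so large that none of our finitely many integer points is lost. As in the proof of \cite[Corollary 1]{BNZ}, the format and degree do not depend on $M$. In both cases $Z$ is restricted sub-Pfaffian, with format and degree bounded in terms of $G,n,m,d$.

It remains to see that $P(u)$ is constant on each block. If not, the block contains a real analytic semialgebraic arc, with parameter $\tau$, along which $P(u)$ and $\log P(u)$ are analytic and non-constant. Continue all functions to complex $\tau$. Then $u$, $P(u)$ and the right side of \eqref{eq:log} are algebraic over $\CC(\tau)$. Since $\Ccal$ is transverse, Theorem \ref{thm:ax} shows that the coordinates of $\log P(u)$ are algebraically independent over $\CC(P(u))$, hence over $\CC(\tau)$. As $u\ne0$, this contradicts \eqref{eq:log}.
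\end{proof}

\subsection{Fibred curves}
For part (2), by Proposition \ref{prop:descent} it is enough to show that $\Ccal$ is fibred. Suppose that it is not, and put $k=\K_{\log T_0}$.

By Proposition \ref{prop:height} and Lemma \ref{lem:one}, after discarding countably many points in \eqref{eq:many} we may rescale $u_P$ so that $|u_P|\le T_0^c$. Thus $u_P\in k^n$. A generic vector is not standard, so $T_0$ is infinite. By \eqref{eq:minimal}, \emph{no translate of $\Ccal$ is defined over $k$}. We will contradict this.

Each of our points has $\td(P/k(t))=0$ and satisfies one relation modulo $\langle\gamma\rangle$. By Corollary \ref{cor:relative}, there is a non-zero $\psi\in R^n$ that is constant modulo $G(k)$ on infinitely many of them. After a translation, these points satisfy $\psi(P)\in G(k)$. Embed $k(G)$ in $\K(\Ccal)$ by $\psi^*$, and let $F_0$ be its algebraic closure in $\K(\Ccal)$. The field $F_0$ is linearly disjoint from $\K$ over $k$, so it is finite over $k(G)$. Thus $F_0=k(X)$ for a smooth projective curve $X$ over $k$. Put $F=\K F_0=\K(X)$ and $f_j=\omega_j/\omega_\psi\in\K(\Ccal)$, and let
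\[
\mathcal N=\Bigl\{b\in F_0^n:\sum b_jf_j=0\Bigr\}.
\]
Fix a basis of $\mathcal N$ over $F_0$ in reduced echelon form.

\begin{lemma}\label{lem:wronskian}
For all but finitely many $P$ with $\psi(P)\in G(k)$, every $u\in k^n$ with $\omega_u(P)=0$ is a $k$-linear combination of the values at $P$ of this basis.
\end{lemma}

\begin{proof}
Take the partial derivations attached to a transcendence basis of $\K$ over $k$. Extend them to $\K(\Ccal)$ so that they kill $k(G)$. They commute, and their common field of constants is $F_0$.

Renumber so that $f_1,\dots,f_s$ are independent over $F_0$ and the basis of $\mathcal N$ expresses the other $f_j$ in terms of them. By the Wronskian criterion \cite[Ch.~II, \S1]{Kol}, there are monomials $\partial_1,\dots,\partial_s$ in the derivations with $\det(\partial_if_j)_{i,j\le s}\ne0$. Exclude the zeros of this determinant, the poles of the $f_j$ and of the basis of $\mathcal N$, and the points where $\psi|_\Ccal$ is not \'etale.

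At a remaining point $P$ there is a local parameter $\tau\in k(G)$. The derivations act coefficientwise on expansions in $\K((\tau))$, so they commute with evaluation at $P$. Hence $f_1(P),\dots,f_s(P)$ are independent over $k$, and the basis of $\mathcal N$ takes values in $k^n$. These $n-s$ values are independent, so they span all $k$-linear relations among the $f_j(P)$.
\end{proof}

Fix one of our points $P$ to which the lemma applies. Let $\Omega_F$ be the space of $a\in\K^n$ with $\sum a_jf_j\in F$. Since $\Ccal$ is not fibred, the map
\[
(\K^n/\Omega_F)\otimes_\K F\to\K(\Ccal)/F
\]
is injective. So $\mathcal N\subseteq\Omega_F\otimes F$, and the lemma gives $u_P\in\Omega_F$.

Let $p_1,\dots,p_e$ be the rational maps to $\Ccal$ from a Galois closure of $\Ccal$ over $X_\K$ that correspond to the $F$-embeddings of $\K(\Ccal)$. The differentials $p_i^*\omega_\psi$ coincide. So $a\in\Omega_F$ if and only if $(p_i-p_1)^*\omega_a=0$ for all $i$. Therefore $\Omega_F$ is the annihilator of $\Lie B$, where $B$ is the smallest connected subgroup of $G^n$ such that the image of each $p_i-p_1$ lies in a translate of $B$. If $B\ne0$, then $\Lie B$ contains a non-zero vector of $R^n$, and $u_P$ is not generic. So $B=0$, and the maps $p_i-p_1$ are constant. Their sum $\sum p_i$ descends to a rational map $y$ from $X_\K$ to $G^n$. Its image is dense in a translate of $[e]\Ccal$, and $y^*\omega_j=e\,\omega_j$ as differentials on $\Ccal$.

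We claim that $y$ is defined over $k$ up to translation. If $G$ is elliptic, this holds because homomorphisms from the Jacobian of $X$ to $G^n$ are defined over $k$. Let $G=\Gm$. Take $z\in X(\K)\setminus X(k)$ and put $\nu_j=\ord_zy_j$. For $b\in\mathcal N$, taking the residue at $z$ in $\sum b_j\,d\log y_j=0$ gives $\sum\nu_jb_j(z)=0$. Evaluation at $z$ is injective on $F_0$, so $\sum\nu_jb_j=0$. By Lemma \ref{lem:wronskian} we get $\nu\cdot u_P=0$, and $\nu=0$ because $u_P$ is generic. So the divisors of the $y_j$ are defined over $k$, which proves the claim.

It follows that a translate of $[e]\Ccal$, and hence a translate of $\Ccal$, is defined over $k$. This contradiction completes the proof of Theorem \ref{thm:main}. \qed

\section{Applications to complex curves and divisibility sequences}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
The reduction of Section \ref{sec:red} also works over $\CC$. So we consider tangent pairs $(P,u)$, with $u\in R^n$, for a transverse curve $\Ccal\subseteq G^n$ and a finite tuple $\gamma$, where $G$ is $\Gm$ or a simple complex abelian variety. We argue by induction on $n$.

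Let $X$ be the smooth projective model of $\Ccal$. The Gauss map extends to a morphism $X\to\PP(\Lie G^n)$. Spread out all these data, and the endomorphisms of $G$, over a finitely generated $\Qbar$-subalgebra of $\CC$. Extend a general $\Qbar$-point of it to a place of $\CC$ with residue field $\Qbar$. Then the data have good reduction, and the reduction $\bar\Ccal$ is a transverse curve with smooth model $\bar X$.

Let $(P,u)$ be a tangent pair. Then $du$ kills the Gauss image of the reduction $\bar P\in\bar X$. Either $\bar P$ is one of the finitely many points not lying over a smooth point of $\bar\Ccal$, or it belongs to $\Sigma(\bar\Ccal,\langle\bar\gamma\rangle^n)$. By Theorem \ref{thm:count} there are finitely many possible $\bar P$. For each of them, the $u$ whose differential kills its Gauss image form a submodule of $R^n$ of rank less than $n$. If $n=1$, there are therefore no tangent pairs. If $n>1$, a multiple of each $u$ factors through one of finitely many surjections $G^n\to G^{n-1}$, and the induction hypothesis applies.
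\end{proof}

Finally, let $G$ be $\Gm$ or an elliptic curve, $S$ a smooth irreducible curve, and $P,Q:S\to G$ morphisms, all over $\Qbar$. Suppose that no multiple of $P$ equals $Q$, and let $D_{nP,Q}$ be the divisor $(nP-Q)^*(0)$ on $S$. By \cite[Theorem 9.6]{BCO}, the non-reduced parts of these divisors are bounded by a divisor independent of $n$. We can bound its degree by geometric data.

\begin{thm}\label{thm:div}
Suppose that $S$ has genus at most $p$, and that $P$ and $Q$ have degree at most $d$. There is a divisor $D$ on $S$, of degree at most $c(G,p,d)$, such that
\[
D_{nP,Q}-(D_{nP,Q})_{\mathrm{red}}\le D\qquad\text{for all }n\ge1 .
\]
\end{thm}

\begin{proof}
If $nP-Q$ is constant, it is non-zero and $D_{nP,Q}=0$. Otherwise the multiplicities of the non-reduced part are orders of zeros of $(nP-Q)^*\omega$. On the completion of $S$ this differential has at most $4d$ poles, all simple. So the multiplicities are at most $2p+4d$, and it suffices to bound the number of points $s\in S$ that occur for some $n$.

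We may assume that the closure $\Ccal$ of the image of $(P,Q):S\to G^2$ is a curve. Its degree is bounded in terms of $d$. By the Riemann--Hurwitz formula, only boundedly many $s$ are ramified over $\Ccal$, and only boundedly many lie over singular points of $\Ccal$. At any other $s$ that occurs, $\Ccal$ is tangent to the subgroup $nx=y$. This cannot happen if $\Ccal$ is a coset, because a non-constant map $nx-y$ on a one-dimensional coset is \'etale. Otherwise $\Ccal$ is transverse and $s$ lies over $\Sigma(\Ccal,0)$. Theorem \ref{thm:uniform} bounds this set, with no exception since $\dim G^2=2$.
\end{proof}

\end{document}
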